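\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\quot}[2]{#1/\!\!/#2}
\newcommand{\Gtwo}{\mathsf G_2}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
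\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Coreduced Representations with Non-Reduced Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex reductive group and $V$ a $G$-module. Kraft and Schwarz conjectured that all fibers of $V\to\quot VG$ are reduced as soon as the null cone is. We show that this is false, even for simple groups. For $\Spin_7$ acting on two vectors and two spinors, the null cone is a normal variety with rational singularities, and yet some fibers are nowhere reduced. For connected reductive groups the failure is much worse: every singularity defined by monomials occurs, up to a smooth factor, in a fiber of a representation whose null cone is normal with rational singularities.
\end{abstract}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}
Let $G$ be a reductive group over $\C$, let $V$ be a finite-dimensional $G$-module, and let $\pi\colon V\to\quot VG$ be the morphism dual to the inclusion $\OO(V)^G\subset\OO(V)$. Fibers of $\pi$ always carry their scheme structure. The fiber through the origin is the \emph{null cone} $\NN(V)$. Following \textsc{Kraft} and \textsc{Schwarz} \cite{KS}, we call $V$ \emph{coreduced} if $\NN(V)$ is reduced, and \emph{strongly coreduced} if all fibers are. They proposed the following.

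\begin{conjecture}[{\cite[Conjecture 1.1]{KS}}]\label{conj}
If $V$ is coreduced, then $V$ is strongly coreduced.
\end{conjecture}

The conjecture expresses a familiar principle: the null cone should be the worst fiber. When $\pi$ is flat, reducedness and normality do pass from the null cone to the other fibers (see \cite{BK}, \cite[II.4.2]{Kr} and \cite[Proposition 4.3]{KS}). Without flatness, Kraft and Schwarz proved that reducedness passes to any fiber whose closed orbit has an isotropy group of maximal rank \cite[Proposition 5.1]{KS}. This is the main tool in their classification for simple adjoint groups, and the conjecture would have made it available for modules without a zero weight. The later work known to us, such as \cite{Lo,HJPS,PTW}, treats the null cones of particular families and does not decide the conjecture.

We disprove Conjecture~\ref{conj}. It fails for simple groups, and it still fails if the null cone is required to be irreducible, normal and Cohen--Macaulay.

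\begin{theorem}\label{thm:spin}
Let $G=\Spin_7$ and $V=2\C^7\oplus2\C^8$, the sum of two copies of the vector representation and two copies of the spin representation.
\begin{enumerate}
\item The ring $\OO(V)^G$ is a polynomial ring in nine variables.
\item The null cone is a normal variety of dimension $22$ with rational singularities. In particular, $V$ is coreduced.
\item The fiber through $(0,0,s,0)$, where $s$ is a spinor with $(s,s)=1$, is irreducible of dimension $21$ and is not reduced at any point.
\end{enumerate}
\end{theorem}

Our second result shows that a well-behaved null cone allows fibers with arbitrary multiplicities, with embedded components, and with arbitrarily large failure of the Cohen--Macaulay property. It is a statement in the spirit of ``Murphy's law'' \cite{Va}, for monomial singularities.

\begin{theorem}\label{thm:monomial}
Let $J\subset\C[t_1,\dots,t_m]$ be a proper ideal generated by monomials. There are a connected reductive group $G$ and a $G$-module $V$ with the following properties.
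\begin{enumerate}
\item The ring $\OO(V)^G$ is a polynomial ring.
\item The null cone is a normal variety with rational singularities.
\item Some fiber of $\pi$ has an open subscheme isomorphic to
$$M\times\Spec\C[t_1,\dots,t_m]/J,$$
where $M$ is a smooth variety.
\end{enumerate}
\end{theorem}

One mechanism lies behind both theorems. Let $f$ be a column of $r$ functions, let $X$ be an $r\times r$ matrix, and suppose that the maximal minors of $(f\mid X)$ are invariants. On a fiber where $X$ is invertible, the vanishing of the other minors imposes all $r$ equations $f=0$. At a general point of the null cone $X$ has rank $r-1$, and only one linear combination of these equations survives. The scheme $f=0$ may be very singular while its defects remain invisible in the null cone.

The paper is organized as follows. In \S\ref{sec:prelim} we collect some tools, prove the conjecture for tori, and show that in a coreduced module a fiber is generically reduced along any component of dimension $\dim\NN(V)$. Thus the gap in dimension in Theorem~\ref{thm:spin} is the smallest possible. In \S\ref{sec:pv} we show that the null cone of any reductive prehomogeneous space occurs, up to a torus factor, as a fiber of a coreduced module (Theorem~\ref{thm:pv}). This gives a seven-dimensional counterexample which can be checked in a few lines. Theorem~\ref{thm:monomial} is proved in \S\ref{sec:monomial} and Theorem~\ref{thm:spin} in \S\ref{sec:spin}. The latter needs a short calculation with Bott's theorem, given in Appendix~\ref{app}.

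All our counterexamples are reducible modules. We do not decide the conjecture for irreducible modules, and the groups in Theorem~\ref{thm:monomial} are not semisimple.

\section{Preliminaries and Elementary Results}\label{sec:prelim}
We use the notation of \cite{KS} and the numbering of its 2011 arXiv version. Thus $\theta_n$ is the trivial module of dimension $n$, $\nu_j$ is the character of $\C^*$ of weight $j$, and $R_d$ is the $\SL_2$-module of binary forms of degree $d$.

Varieties are reduced and irreducible. A normal scheme which is a cone is connected, hence a variety. We will use the following consequence of the Leray spectral sequence. If $\mu\colon Y'\to Y$ is a proper birational morphism of normal varieties, $Y'$ has rational singularities, and $R^i\mu_*\OO_{Y'}=0$ for $i>0$, then $Y$ has rational singularities.

\begin{remark}\label{rem:luna}
Let $Gv$ be a closed orbit with slice representation $(N_v,G_v)$. \textsc{Luna}'s slice theorem \cite{Lu} identifies the scheme $\pi^{-1}(\pi(v))$ with $G\times^{G_v}\NN(N_v)$. So this fiber is reduced exactly when $N_v$ is coreduced.
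\end{remark}

We first record two cases in which the conjecture is correct. The first is a local form of the degeneration argument of \cite{BK,KS}.

\begin{proposition}\label{prop:maxdim}
Let $V$ be coreduced and let $C$ be an irreducible component of a fiber $F$. If $\dim C=\dim\NN(V)$, then $F$ is generically reduced along $C$.
\end{proposition}

\begin{proof}
Put $d=\dim C$ and choose $v\in F$. Let $f_i$ be homogeneous generators of $\OO(V)^G$, of degrees $d_i>0$. Define $\mathcal F\subset V\times\C$ by the equations $f_i(x)=t^{d_i}f_i(v)$. Its fiber over $t=0$ is $\NN(V)$, and its part over $t\neq0$ is isomorphic to $F\times\C^*$.

Let $\mathcal C$ be the closure of $\{(tx,t)\mid x\in C,\ t\ne0\}$. Then $\mathcal C\cap\{t=0\}$ is nonempty of pure dimension $d$. It therefore contains a point at which $\NN(V)$ is smooth of dimension $d$. At this point the tangent space of $\mathcal F$ has dimension at most $d+1=\dim\mathcal C$. Hence $\mathcal F$ is smooth there, and so also at a general point of $\mathcal C$.
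\end{proof}

\begin{proposition}\label{prop:tori}
Conjecture~\ref{conj} holds for tori, and for all connected reductive groups of rank one.
\end{proposition}

\begin{proof}
Let $V$ be a coreduced module for a torus $T$, with weight coordinates $x_i$. By \cite[Proposition 2.13]{KS}, squarefree monomials generate $\OO(V)^T$. Let $Tv$ be closed, and put $H=T_v$ and $I=\{i\mid x_i(v)\ne0\}$. Up to a trivial summand, the slice at $v$ has coordinates $x_i$, $i\notin I$.

Let $p$ be an $H$-invariant monomial in these coordinates. Its weight lies in the lattice generated by the weights of the $x_i$, $i\in I$. Since $Tv$ is closed, these weights generate that lattice as a monoid. So $pq$ is $T$-invariant for some monomial $q$ in the $x_i$, $i\in I$. Factor $pq$ into squarefree invariant monomials and set $x_i=1$ for $i\in I$. This writes $p$ as a product of squarefree $H$-invariant monomials. Hence the slice is coreduced.

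For $\SL_2$, the nontrivial part of a coreduced module is $R_2$, $R_3$, $R_4$ or $kR_1$ \cite[Theorem 3.7]{KS}. In the first three cases $\pi$ is flat. In $kR_1$ every nonzero closed orbit has trivial isotropy group.
\end{proof}

The next two lemmas will be used to recognize normal null cones.

\begin{lemma}\label{lem:preimage}
Let $\phi\colon V\to U$ be a morphism of affine spaces and $Z\subset U$ a normal Cohen--Macaulay closed subvariety of codimension $c$. Assume that $\phi$ is smooth outside a closed set $\Gamma$ of codimension at least $c+2$. Then the scheme $\phi^{-1}(Z)$ is normal and Cohen--Macaulay.
\end{lemma}

\begin{proof}
The scheme $\phi^{-1}(Z)$ is cut out of $V\times Z$ by $\dim U$ equations, so all its components have dimension at least $\dim V-c$. Outside $\Gamma$ it is smooth over $Z$, hence normal of dimension $\dim V-c$. Thus it has pure dimension $\dim V-c$. The equations then form a regular sequence, and $\phi^{-1}(Z)$ is Cohen--Macaulay. It meets $\Gamma$ in codimension at least $2$, so it is normal by \textsc{Serre}'s criterion.
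\end{proof}

Give $\C^d$ a nondegenerate symmetric bilinear form, and let $Y_d\subset2\C^d$ be the scheme defined by $(u_1,u_1)=(u_1,u_2)=(u_2,u_2)=0$. The following facts are well known (cf.\ \cite[Theorem 9.1]{KS}).

\begin{lemma}\label{lem:pairs}
For $d\ge3$ the linearly dependent pairs in $Y_d$ form a set of dimension $d$. In particular, $\dim Y_3=3$. For $d\ge5$, $Y_d$ is a normal complete intersection of dimension $2d-3$ with rational singularities.
\end{lemma}

\begin{proof}
A dependent pair has the form $(au,bu)$ with $u$ isotropic, and every pair in $Y_3$ is dependent. At an independent pair the three equations have independent differentials. Since $d\le(2d-3)-2$ for $d\geq5$, Serre's criterion applies.

Finally, $Y_d$ is the birational image of the sum of two copies of the tautological bundle on the variety of isotropic planes. This homogeneous bundle is completely reducible, so its image has rational singularities by \textsc{Kempf}'s theorem \cite{Ke}.
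\end{proof}

\section{Prehomogeneous Spaces as Slices}\label{sec:pv}
Let $L$ be a connected reductive group and $W$ an $L$-module with a dense orbit. We recall from \cite[\S4]{SK} that there are pairwise non-proportional irreducible semi-invariants $f_1,\dots,f_r$ such that every semi-invariant is a scalar multiple of a monomial in the $f_i$. The $f_i$ are algebraically independent, and their characters $\chi_i$ are multiplicatively independent.

Put $H=\bigcap_i\ker\chi_i$. The $\chi_i$ identify $L/H$ with $(\C^*)^r$, and therefore $\OO(W)^H=\C[f_1,\dots,f_r]$. We assume that $r\ge1$.

\begin{theorem}\label{thm:pv}
There is a coreduced representation $(V,G)$ which has $(W\oplus\theta_1,H)$ as a slice representation. The corresponding fiber is isomorphic to $\NN_H(W)\times(\C^*)^{r-1}$.
\end{theorem}

\begin{proof}
Let $G=\ker(\chi_1\cdots\chi_r)$ and $V=W\oplus\C^r$, where the $i$th coordinate $y_i$ on $\C^r$ transforms by the same character as $f_i$. Then $\OO(V)^H$ is the polynomial ring on the $f_i$ and $y_i$. A monomial $\prod_i f_i^{a_i}y_i^{b_i}$ is $G$-invariant if and only if $a_i+b_i$ is independent of $i$. So $\OO(V)^G$ is generated by the products $z_1\cdots z_r$ with $z_i\in\{f_i,y_i\}$, and the null cone is defined by the ideal $\prod_i(f_i,y_i)$.

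We claim that
$$
\prod_i(f_i,y_i)=\bigcap_i(f_i,y_i).
$$
Both ideals are graded by the monomials $y^b$. Let $I=\{i\mid b_i=0\}$. The coefficients of $y^b$ form the ideal $(\prod_{i\in I}f_i)\subset\OO(W)$ on the left, and the ideal $\bigcap_{i\in I}(f_i)$ on the right. These agree because the $f_i$ are distinct primes. As each $(f_i,y_i)$ is a prime ideal, $V$ is coreduced.

The orbit of $v=(0;1,\dots,1)$ is the closed set $\{0\}\times\{y_1\cdots y_r=1\}$. Its isotropy group is $H$ and its slice is $W\oplus\theta_1$. On the fiber through $v$ the $y_i$ are units, so this fiber is defined by $y_1\cdots y_r=1$ and $f_1=\dots=f_r=0$.
\end{proof}

\begin{example}\label{ex:small}
Take $W=R_2\oplus R_1$, viewed as the space of pairs $(q,u)$ of a binary quadratic form and a vector, with $L=\SL_2\times(\C^*)^2$. Then $f_1=\det q$ and $f_2=q(u)$. The construction gives $G=\SL_2\times\C^*$ and
$$
V=(R_2\otimes\nu_2)\oplus(R_1\otimes\nu_{-3})\oplus\nu_4\oplus\nu_{-4}.
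$$
The invariants are generated by $f_1f_2$, $f_1y_2$, $y_1f_2$ and $y_1y_2$, and they generate the radical ideal $(f_1,y_1)\cap(f_2,y_2)$. The fiber $y_1y_2=1$, $f_1=f_2=0$ is not reduced. Indeed, near a point with $q\ne0$ and $\det q=0$ we can write $q=\ell^2$ in \'etale coordinates on the cone $\det q=0$, and then $f_2=\ell(u)^2$.

By Proposition~\ref{prop:tori}, no connected group of smaller rank has a counterexample.
\end{example}

\begin{example}
\textsc{L\H{o}rincz} \cite[\S2]{Lo} found a representation space of a quiver of type $\mathsf E_8$ whose null cone is not reduced. By Theorem~\ref{thm:pv} it, too, gives a counterexample.
\end{example}

\section{Monomial Singularities of Fibers}\label{sec:monomial}
In this section we prove Theorem~\ref{thm:monomial}. Write $J=(t^{a_1},\dots,t^{a_s})$ with nonzero exponents $a_i=(a_{i1},\dots,a_{im})$. Choose $n$ such that
$$
n\ge2m+s+2\quad\text{and}\quad n\ge2+\sum_ia_{ij}\ \text{ for all }j,
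$$
and put $r=n-1$. For $j=1,\dots,m$ let $E_j=\C^n$ and $U_j=\C^r$. Let $W_i$ be the space of polynomials of multidegree $a_i$ on $E_1\times\dots\times E_m$. Define
$$
H=\prod_j\GL(E_j),\qquad K=\prod_j\SL(U_j),\qquad G=H\times K,
$$
$$
V=\bigoplus_{j=1}^m\bigl(E_j\oplus\Hom(E_j,U_j)\oplus rU_j\bigr)\oplus\bigoplus_{i=1}^sW_i.
$$
We write a point of $V$ as $(x_j,A_j,X_j;w_i)$, where $X_j$ is an $r\times r$ matrix, and we put $x=(x_1,\dots,x_m)$. Let $M_j$ be the $r\times(r+1)$ matrix $(A_jx_j\mid X_j)$. Consider
$$
\phi\colon V\to\bigoplus_j(r+1)U_j\oplus\theta_s,\qquad
\phi=\bigl(M_1,\dots,M_m,\,w_1(x),\dots,w_s(x)\bigr).
$$
If all $x_j$ are nonzero, then $\phi$ is a surjective linear function of $(A,X,w)$. So $\phi$ is smooth outside $\Gamma=\bigcup_j\{x_j=0\}$, a set of codimension $n$.

\begin{lemma}\label{lem:invariants}
The morphism $\phi$ is the quotient by $H$. The ring $\OO(V)^G$ is the polynomial ring on the $w_i(x)$ and the maximal minors of the $M_j$.
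\end{lemma}

\begin{proof}
Let $e=(e_1,\dots,e_1)$, where $e_1\in\C^n$ is the first basis vector. Let $\rho(t)\in H$ act on each $E_j$ as $\operatorname{diag}(1,t^{-1},\dots,t^{-1})$. Then $\rho(t)$ fixes $e$, the $X_j$, the first columns $A_je_1$ and the coefficients $w_i(e)$. It multiplies all other entries of the $A_j$ and coefficients of the $w_i$ by positive powers of $t$.

Let $f$ be $H$-invariant. Letting $t\to0$, we see that $f$ agrees on $\{x=e\}$ with $p\circ\phi$ for some polynomial $p$. The $H$-translates of $\{x=e\}$ are dense, so $f=p\circ\phi$. Since $\phi$ is dominant and $H$-invariant, it is the quotient by $H$.

The second statement follows because the $\SL_r$-invariants of $r+1$ vectors in $\C^r$ are freely generated by the $r+1$ maximal minors.
\end{proof}

\begin{proposition}\label{prop:goodcone}
The null cone $\NN=\NN(V)$ is a normal variety with rational singularities.
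\end{proposition}

\begin{proof}
The maximal minors of a generic $r\times(r+1)$ matrix define a normal Cohen--Macaulay variety $\Delta$ of codimension $2$ (see \cite{BV}). By Lemma~\ref{lem:invariants} we have $\NN=\phi^{-1}(\Delta^m\times\{0\})$ as schemes. The variety $\Delta^m\times\{0\}$ has codimension $2m+s\le n-2$. So Lemma~\ref{lem:preimage} shows that the cone $\NN$ is a normal variety.

To see that the singularities are rational we use the Koszul complex, as in the geometric method of \cite{Ke,We}. Let $\PP=\prod_j\bigl(\PP(E_j)\times\PP(U_j^*)\bigr)$, with points $(\ell_j,\eta_j)_j$. Let $\mathcal V\subset\PP\times V$ be the subbundle defined by $x_j\in\ell_j$. Let $\hat\NN\subset\mathcal V$ be the subbundle defined by
$$
\eta_jA_j\ell_j=0,\qquad\eta_jX_j=0,\qquad w_i(\ell_1,\dots,\ell_m)=0.
$$
The projection $\hat\NN\to\NN$ is proper. It is an isomorphism over the nonempty open set where all $x_j\ne0$ and all $M_j$ have rank $r-1$.

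The quotient $\mathcal Q=\mathcal V/\hat\NN$ is a sum of line bundles. For each $j$ there is one of bidegree $(1,1)$ on $\PP(E_j)\times\PP(U_j^*)$, and there are $r$ of bidegree $(0,1)$. For each $i$ there is one of multidegree $a_i$ on $\prod_j\PP(E_j)$.

The sheaf $\Sym(\hat\NN^*)$ on $\PP$ is resolved by the sheaves $\bigwedge^k\mathcal Q^*\otimes\Sym(\mathcal V^*)$. The $k$th one is a sum of line bundles. Each of these has degree at least $-1-\sum_ia_{ij}>-n$ on $\PP(E_j)$, and degree $-k_j\le0$ on $\PP(U_j^*)$, where $\sum_jk_j\le k$. Thus $\PP(E_j)$ contributes no higher cohomology, and $\PP(U_j^*)=\PP^{r-1}$ contributes cohomology in degree $r-1$ only if $k_j\ge r$. So the $k$th term has no cohomology in degrees greater than $k$. It follows that $H^q(\hat\NN,\OO)=0$ for $q>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
Parts (1) and (2) have been proved. Let $F$ be the fiber on which $\det X_j=1$ for all $j$ and all the other generating invariants vanish. The other maximal minors of $M_j$ are, up to sign, the entries of $\operatorname{adj}(X_j)A_jx_j$. Hence
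$$
F\simeq K\times F',\qquad F'=\{(x,A,w)\mid A_jx_j=0,\ w_i(x)=0\text{ for all }i,j\}.
$$
Let $\kappa_j\in E_j$ be the vector of signed maximal minors of the $(n-1)\times n$ matrix $A_j$, and put $\kappa=(\kappa_1,\dots,\kappa_m)$. Let $\Omega$ be the nonempty open set of pairs $(A,w)$ for which all $\kappa_j$ and all $w_i(\kappa)$ are nonzero.

Over $\Omega$ each $A_j$ is a surjection of vector bundles whose kernel is trivialized by $\kappa_j$. So the equations $A_jx_j=0$ define the scheme $\Omega\times\C^m$, with coordinates $t_j$ given by $x_j=t_j\kappa_j$. On this scheme
$$
w_i(x)=w_i(\kappa)\,t^{a_i},
$$
and $w_i(\kappa)$ is a unit. The part of $F'$ over $\Omega$ is therefore $\Omega\times\Spec\C[t_1,\dots,t_m]/J$. This gives (3) with $M=K\times\Omega$.
\end{proof}

\begin{example}
The ideal $J=(t_1^d)$ gives a fiber with a component of multiplicity $d$, and $J=(t_1^2,t_1t_2)$ gives a fiber with an embedded component. The ideal $(t_1,\dots,t_k)\cap(t_{k+1},\dots,t_{2k})$ gives a fiber with a point at which dimension and depth differ by $k-1$. More generally, the Stanley--Reisner ring of every finite simplicial complex occurs.
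\end{example}

\section{Two Vectors and Two Spinors}\label{sec:spin}
We now prove Theorem~\ref{thm:spin}. It is convenient to work inside $\Spin_8$. Let $P=\phi_1(\mathsf D_4)$ be the vector representation and $S=\phi_3(\mathsf D_4)$ a half-spin representation, each with its invariant symmetric form. Fix $e\in P$ with $(e,e)=1$. Its isotropy group is $G=\Spin_7$. With $U=e^\perp$ we have $V=2U\oplus2S$, and we write points of $V$ as $(v_1,v_2,s_1,s_2)$.

Both $\bigwedge^2P$ and $\bigwedge^2S$ are the adjoint representation of $\Spin_8$, and we fix an identification between them. Then $\omega=s_1\wedge s_2$ becomes an alternating form on $P$, by the rule
$$
(p\wedge p')(x,y)=(p,x)(p',y)-(p,y)(p',x).
$$
We obtain nine $G$-invariants: the three $(v_i,v_j)$, the three $(s_i,s_j)$, and
$$
g_1=\omega(v_1,v_2),\qquad g_2=\omega(v_2,e),\qquad g_3=\omega(e,v_1).
$$
The first six define $Y=Y_7\times Y_8$. By Lemma~\ref{lem:pairs} this is a normal Cohen--Macaulay variety of dimension $11+13=24$. Let $Z\subset Y$ be the subscheme defined by $g_1$, $g_2$ and $g_3$.

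\begin{proposition}\label{prop:Z}
The scheme $Z$ is a normal variety of dimension $22$ with rational singularities.
\end{proposition}

The reason is that the $g_k$ behave like the minors of a $3\times2$ matrix. To see this, let $X$ be the closed $\Spin_8$-orbit in $\PP(\bigwedge^2P)=\PP(\bigwedge^2S)$. It has dimension $9$, and it parametrizes both the isotropic planes in $P$ and the isotropic planes in $S$. So $X$ carries two tautological bundles $\cP\subset P\otimes\OO_X$ and $\cS\subset S\otimes\OO_X$ of rank $2$, with
$$
\textstyle\bigwedge^2\cP=\bigwedge^2\cS=\OO_X(-1).
$$
We use the same letters for their pull-backs. On $Y_7\times X$ consider
$$
\psi\colon\cP\to\OO^3,\qquad p\mapsto\bigl((p,e),(p,v_1),(p,v_2)\bigr).
$$
Its signed $2\times2$ minors $m_1,m_2,m_3$ are sections of $\OO(1)$. Let $D$ be their zero scheme.

\begin{lemma}\label{lem:D}
The scheme $D$ is a normal variety of codimension $2$ in $Y_7\times X$, and it has rational singularities.
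\end{lemma}

\begin{proof}
The bundle $\PP(\cP)$ is the variety of isotropic flags $\ell\subset\Pi$ in $P$ with $\dim\ell=1$ and $\dim\Pi=2$. It fibers over the quadric in $\PP(P)$, and the fibers are smooth four-dimensional quadrics $Q^4$. Let $\hat D\subset Y_7\times\PP(\cP)$ be the zero scheme of $\psi|_\ell$.

The first equation of $\hat D$ says that $\ell$ lies on the smooth quadric $Q^5\subset\PP(U)$. The other two say that $v_1,v_2\in\ell^\perp\cap U$. The form on $(\ell^\perp\cap U)/\ell$ is nondegenerate of rank $5$. So $\hat D$ is a homogeneous fiber bundle over $Q^5$ with fiber $Q^4\times\C^2\times Y_5$. By Lemma~\ref{lem:pairs} it is a normal variety with rational singularities, of dimension $5+4+2+7=18$.

The projection $\mu\colon\hat D\to D$ is surjective. It is an isomorphism over the open set where $\psi\ne0$. Indeed, there $\psi$ has the local form
$$
\begin{pmatrix}1&0\\0&a\\0&b\end{pmatrix}
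$$
and both schemes are given by $a=b=0$. If $\psi=0$, then $\Pi$ is an isotropic plane in $U$ and $v_1,v_2\in\Pi^\perp\cap U$. Such planes form a variety of dimension $7$, and $(\Pi^\perp\cap U)/\Pi$ has dimension $3$. So the locus $\psi=0$ has dimension $7+4+\dim Y_3=14$.

Hence $D$ is irreducible of dimension $18$, that is, of codimension $2$ in the Cohen--Macaulay variety $Y_7\times X$. It is Cohen--Macaulay by the \textsc{Hilbert--Burch} theorem (see \cite[\S2]{BV}), and normal by Serre's criterion. Finally, $\hat D$ is a closed subscheme of a $\PP^1$-bundle over $Y_7\times X$, so $R^i\mu_*\OO_{\hat D}=0$ for $i>0$. Thus $D$ has rational singularities.
\end{proof}

Let $\tilde Y_8$ be the total space of $\cS\oplus\cS$. The natural map $\tilde Y_8\to Y_8$ is proper, and is an isomorphism over the linearly independent pairs. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:bott}\
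\begin{enumerate}
\item On $\tilde Y_8$ the bundles $\OO$, $\OO(-1)$, $\cP$ and $\cP(-1)$ have no higher cohomology.
\item The $\OO(Y_8)$-module $H^0(\tilde Y_8,\cP)$ is maximal Cohen--Macaulay.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
Put $\tilde Y=Y_7\times\tilde Y_8$ and let $\tilde D\subset\tilde Y$ be the preimage of $D$. It is a vector bundle of rank $4$ over $D$. So it is a normal variety of dimension $22$ with rational singularities.

On $\tilde Y$ the product $s_1\wedge s_2$ is a nonzero section $\delta$ of $\OO(-1)$, and
$$
g_k=\delta\,m_k\qquad(k=1,2,3).
$$
Let $Y^\circ\subset Y$ be the open set where $s_1$ and $s_2$ are independent. There $\delta$ does not vanish, so $Z\cap Y^\circ$ is isomorphic to a nonempty open subset of $\tilde D$. The complement $Y\setminus Y^\circ$ has dimension $11+8=19$. In particular $\dim Z=22$.

Since $\tilde D$ has codimension $2$, the Hilbert--Burch complex
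\begin{equation}\label{eq:HB}
0\to\cP\xrightarrow{\ \psi\ }\OO^3\xrightarrow{\ m\ }\OO(1)\to\OO_{\tilde D}(1)\to0
\end{equation}
is exact on $\tilde Y$. Multiplication by $\delta$ embeds $\OO(1)$ in $\OO$, so $\cP$ is also the kernel of $(g_1,g_2,g_3)\colon\OO^3\to\OO$. As $Y$ is normal, we have $H^0(\tilde Y,\OO)=\OO(Y)$. Taking global sections, we get an exact sequence
$$
0\to\OO(Y_7)\otimes H^0(\tilde Y_8,\cP)\to\OO(Y)^3\to\OO(Y)\to\OO(Z)\to0.
$$
By Lemma~\ref{lem:bott}(2) the first three terms have depth $24$ at the origin. So $\OO(Z)$ has depth at least $22$ there. As $Z$ is a cone of dimension $22$, it is Cohen--Macaulay of pure dimension $22$. It is a normal variety outside a subset of dimension at most $19$. Hence it is a normal variety.

The map $\tilde D\to Z$ is now proper and birational. Twist \eqref{eq:HB} by $\OO(-1)$ and apply Lemma~\ref{lem:bott}(1). This gives $H^i(\tilde D,\OO)=0$ for $i>0$, so $Z$ has rational singularities.
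\end{proof}

\begin{lemma}\label{lem:null}
We have $Z=\NN(V)$ as schemes.
\end{lemma}

\begin{proof}
The ideal of $Z$ is generated by homogeneous invariants, so $\NN(V)\subset Z$ as schemes. Since $Z$ is reduced and irreducible, it is enough to show that every point of $Z\cap Y^\circ$ has $0$ in its orbit closure.

At such a point $\psi$ has a kernel. Thus $s_1\wedge s_2=p\wedge p'$, where $p$ and $p'$ span an isotropic plane in $P$ and $p$ is orthogonal to $e$, $v_1$ and $v_2$. Since $p$ is an isotropic vector of $U$, there is a one-parameter subgroup $\rho$ of $G$ with weights $2,0,\dots,0,-2$ on $P$ for which $p$ has weight $2$. Its weights on $S$ are $\pm1$.

The space $p^\perp$ is the sum of the weight spaces of weights $2$ and $0$, and it contains $p'$, $v_1$ and $v_2$. In particular $s_1\wedge s_2=p\wedge p'$ has weight $2$. It therefore lies in the exterior square of the weight $1$ space of $S$. Being nonzero, it forces $s_1$ and $s_2$ to have weight $1$. Hence
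$$
\lim_{t\to0}\rho(t)(v_1,v_2,s_1,s_2)=(v_1',v_2',0,0)\quad\text{with }(v_1',v_2')\in Y_7.
$$
The vectors $v_1',v_2'$ lie in an isotropic subspace of $U$, so a second one-parameter subgroup takes them to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Part (2) follows from Proposition~\ref{prop:Z} and Lemma~\ref{lem:null}. By the lemma, our nine invariants generate the same ideal as all the homogeneous invariants of positive degree. Applying the Reynolds operator, we see that they generate $\OO(V)^G$. As $G$ is semisimple, $\dim\quot VG\ge30-21=9$. This proves (1), which is also contained in the classification \cite{Sc}.

For (3), recall that $G$ acts transitively on the quadric $(s,s)=1$ in $S$, with isotropy group $\Gtwo$. As $\Gtwo$-modules, $U=\C^7$ and $S=\C^7\oplus\theta_1$. So the orbit of $(0,0,s,0)$ is closed of dimension $7$, and its slice is $(3\C^7\oplus\theta_2,\Gtwo)$. By Remark~\ref{rem:luna} the fiber is
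$$
F\simeq G\times^{\Gtwo}\NN(3\C^7).
$$

The nonzero weights of $\C^7$ are the short roots. Let $\Lambda\subset\C^7$ be the span of the three positive weight spaces. By the Hilbert--Mumford criterion, the set underlying $\NN(3\C^7)$ is $\Gtwo\cdot(\Lambda\oplus\Lambda\oplus\Lambda)$. The space $\Lambda$ is stable under a parabolic subgroup of codimension $5$. So $F$ is irreducible of dimension at most $7+5+9=21$. It is defined by nine equations in $\C^{30}$. Hence it is a complete intersection of dimension $21$, and it has no embedded components.

It remains to recall why $(3\C^7,\Gtwo)$ is not coreduced \cite[Proposition 6.8]{KS}. There is a nonzero equivariant map $\bigwedge^3\C^7\to\C^7$. It vanishes on $\bigwedge^3\Lambda$, because the sum of the three positive short roots is not a weight of $\C^7$. So the corresponding trilinear covariant vanishes on the null cone. If it were in the ideal generated by the invariants, it would be a linear combination of $(u_1,u_2)u_3$, $(u_1,u_3)u_2$ and $(u_2,u_3)u_1$. No nonzero combination of these is alternating.

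Thus $F$ is not reduced. Being irreducible and without embedded components, it is reduced at no point.
\end{proof}

Taking products of copies of this example gives the following.

\begin{corollary}
For every $k$ there is a representation of a connected semisimple group whose null cone is a normal variety with rational singularities, and which has an irreducible fiber of multiplicity at least $2^k$.
\end{corollary}

\appendix
\section{Computations for \texorpdfstring{$\mathsf D_4$}{D4}}\label{app}
Here we prove Lemma~\ref{lem:bott}. Number the simple roots $\alpha_i$ and the fundamental weights $\omega_i$ of $\mathsf D_4$ so that $\alpha_2$ is the central node, and put $\varrho=\omega_1+\dots+\omega_4$. The variety $X$ is the quotient of $\Spin_8$ by the maximal parabolic subgroup belonging to $\alpha_2$. The derived group of its Levi subgroup is a product of three copies of $\SL_2$, with roots $\alpha_1$, $\alpha_3$ and $\alpha_4$.

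For a weight $\lambda$ which is dominant for the Levi subgroup, let $\cE(\lambda)$ be the corresponding irreducible homogeneous bundle. The convention is that
$$
\cP^*=\cE(\omega_1),\qquad\OO(1)=\cE(\omega_2),\qquad\cS^*=\cE(\omega_3).
$$
By \textsc{Bott}'s theorem \cite{Bo}, $\cE(\lambda)$ has no higher cohomology if $\lambda$ is dominant, and no cohomology at all if $\lambda+\varrho$ is orthogonal to a root.

\begin{lemma}\label{lem:vanishing}
On $\tilde Y_8$ the bundles $\OO(c)$ for $c\ge-1$ and $\cP^*(c)$ for $c\ge-3$ have no higher cohomology.
\end{lemma}

\begin{proof}
The direct image of $\OO_{\tilde Y_8}$ on $X$ is $\Sym(\cS^*\oplus\cS^*)$. This is a sum of bundles $\Sym^a(\cS^*)\otimes\OO(b)=\cE(b\omega_2+a\omega_3)$ with $a,b\ge0$. The bundles $\cP^*$ and $\cS^*$ belong to different $\SL_2$ factors, so tensoring with $\cP^*$ just adds $\omega_1$ to the weight. Thus we have to consider, for $a\ge0$, the weights
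$$
\lambda=c\omega_2+a\omega_3\ \ (c\ge-1)\quad\text{and}\quad
\lambda=\omega_1+c\omega_2+a\omega_3\ \ (c\ge-3).
$$
They are dominant if $c\ge0$. If $c=-1$, then $\lambda+\varrho$ is orthogonal to $\alpha_2$. In the two remaining cases
$$
\lambda+\varrho=2\omega_1+(c+1)\omega_2+(a+1)\omega_3+\omega_4.
$$
This is orthogonal to the root $\alpha_2+\alpha_4$ if $c=-2$, and to the root $\alpha_1+\alpha_2$ if $c=-3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bott}]
Since $\cP\simeq\cP^*(-1)$, part (1) follows from Lemma~\ref{lem:vanishing}.

The canonical bundle of $X$ is $\OO(-5)$. So the canonical bundle of $\tilde Y_8$ is $\OO(-5)\otimes(\bigwedge^2\cS^*)^{\otimes2}=\OO(-3)$. By part (1), the derived direct image of $\cP$ on the affine variety $Y_8$ is the module $M=H^0(\tilde Y_8,\cP)$. Let $K_{Y_8}$ be the canonical module of the Cohen--Macaulay variety $Y_8$. Grothendieck duality for the proper birational map $\tilde Y_8\to Y_8$ gives
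$$
\Ext^i_{\OO(Y_8)}(M,K_{Y_8})\simeq H^i\bigl(\tilde Y_8,\cP^*(-3)\bigr).
$$
By Lemma~\ref{lem:vanishing} the right side vanishes for $i>0$. Hence $M$ is maximal Cohen--Macaulay.
\end{proof}

\end{document}
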